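\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\D}{{\bf D}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RR}{{\cal R}}
\newcommand{\ddb}{i\partial\overline\partial}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{$\quad\diamondsuit$\medskip}
\begin{document}
\title{Jacobi's Residue Formula for entire maps:\\ the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Vidras--Yger form of Jacobi's Residue Formula from polynomial maps to holomorphic maps bounded below on a sequence of spheres, in affine and toric situations. For entire maps of order $\rho$ in $\C^n$, the range of admissible degrees shrinks by exactly $(n-1)\rho/2$. If spheres are replaced by shells in $\C^2$, it shrinks by $\alpha\rho$, where $\alpha$ is Littlewood's exponent.
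\end{abstract}

\section{Introduction}

Let $f$ be an entire function of one variable such that $|f|\geq cR_k^\delta$ on a sequence of circles $|z|=R_k\to\infty$. By Cauchy's theorem, the sum of the residues of $Q\,dz/f$ inside these circles tends to zero for every polynomial $Q$ with $\deg Q<\delta-1$. Nothing needs to be known about the growth of $f$. This paper is about the corresponding statement in $n$ variables.

For a polynomial map $P:\C^n\to\C^n$ without zeroes at infinity, Jacobi's formula \cite{j} says that the Grothendieck residues of $Q\,dz/P_1\cdots P_n$ add up to zero when $\deg Q<\sum\deg P_j-n$. Its toric counterpart is due to Khovanskii \cite{kh}. Vidras and Yger \cite[Theorem 1.1]{vy} allowed zeroes at infinity. They proved that if $0<\delta_j\leq\deg P_j$ are rational and
\begin{equation}\label{vy}
\sum_{j=1}^n\frac{|P_j(z)|}{(1+\|z\|^2)^{\delta_j/2}}\geq c>0\quad\hbox{for all large }z,
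\end{equation}
then the sum vanishes for $\deg Q\leq\sum\delta_j-n-1$. They also gave a toric version. The result was carried over to affine varieties in \cite{bvy}. Other treatments of excess intersection use the Noether exponent \cite{pl} or multiplier ideals \cite{el}, and converses in the toric case are studied in \cite{dd}. All these results are algebraic. Residue formulas for entire maps are classical in interpolation theory \cite{bt}, but we know of no earlier determination of the range in which Jacobi's formula holds for such maps.

Let $\delta\in{\bf R}^n$ and $\sigma=\delta_1+\dots+\delta_n$. We call an entire map $f:\C^n\to\C^n$ {\em $\delta$-proper along} a sequence $R_k\to\infty$ if, for some $c>0$ and all $k$,
\begin{equation}\label{H}
\max_j\frac{|f_j(z)|}{R_k^{\delta_j}}\geq c\quad\hbox{for }\|z\|=R_k.
\end{equation}
Then $f$ has a finite number $N_k$ of zeroes in $\|z\|<R_k$, counted with multiplicities. For $R=R_k$ we put
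$$
\RR_R(Q,f)=\sum_{f(a)=0,\ \|a\|<R}\Res_a\Big[\frac{Q\,dz}{f_1\cdots f_n}\Big].
$$
Let $\tau(f)=\limsup\log^+N_k/\log R_k$. Let $\rho_j\in[0,\infty]$ be the order of $f_j$, that is, the infimum of the $\rho>0$ with $\log^+|f_j(z)|=O(1+\|z\|^\rho)$.

\begin{theorem}\label{A}
Let $f$ be $\delta$-proper along $(R_k)$. Then $\RR_{R_k}(Q,f)\to0$ for every polynomial $Q$ such that
$$
\deg Q<\sigma-n-\tfrac12\min\{\rho_1+\dots+\rho_{n-1},\ \tau(f)\}.
$$
If the $f_j$ are polynomials of degrees $d_j\geq1$, the total sum of residues is zero as soon as
$$
\deg Q<\sigma-n+\max_j\,(1-\delta_j/d_j).
$$
\end{theorem}

No growth condition is imposed on $f_n$, so the case $n=1$ is Cauchy's statement. Since (\ref{vy}) implies (\ref{H}), Theorem 1.1 of \cite{vy} is a special case, and it holds unchanged for all maps of order zero. For polynomial maps and integers $\delta_j\leq d_j$, one degree is gained, except in Jacobi's own case $\delta_j=d_j$ for all $j$.

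One would like to remove the term $\frac12\min\{\dots\}$, as in one variable. This is impossible: each of the two bounds is exact, for every $\delta$ and every $Q$, endpoint included.

\begin{theorem}\label{B}
Let $n\geq2$, $\delta\in{\bf R}^n$, $\rho,\tau\geq0$, and let $Q\neq0$ be a polynomial.\\
i) If $\deg Q\geq\sigma-n-(n-1)\rho/2$, there is an entire map $f$ with components of order at most $\rho$, $\delta$-proper along some sequence $(R_k)$, such that $\RR_{R_k}(Q,f)\to1$.\\
ii) If $\deg Q\geq\sigma-n-\tau/2$, there is an entire map $f$, $\delta$-proper along some sequence $(R_k)$, such that $\tau(f)\leq\tau$ and $\RR_{R_k}(Q,f)\to1$.
\end{theorem}

One may still hope to avoid the loss by assuming the lower bound on thick shells. For $n=2$ we determine what happens. Let $\D$ be the unit disc, and put
$$
\Lambda(d)=\sup_{\deg p\leq d}\int_\D\frac{|p'|}{1+|p|^2}\,dA,\qquad
\alpha=\limsup_{d\to\infty}\frac{\log\Lambda(d)}{\log d},
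$$
where $p$ runs over polynomials in one variable. This exponent goes back to Littlewood \cite{li}. One has $\alpha<1/2$ by Lewis and Wu \cite{lw}, and $\alpha>0$ by Eremenko \cite{er}. Beliaev and Smirnov \cite{bs} identified $\alpha$ with the extremal growth rate of the length of Green equipotentials.

\begin{theorem}\label{S}
Let $n=2$, $\rho>0$ and $Q\neq0$. Consider entire maps $f$ with components of order at most $\rho$ which satisfy the inequality in (\ref{H}) on shells $R_k\leq\|z\|\leq2R_k$, $R_k\to\infty$.\\
i) If $\deg Q<\sigma-2-\alpha\rho$, then $\RR_{R_k}(Q,f)\to0$ for all such maps.\\
ii) If $\deg Q>\sigma-2-\alpha\rho$, then $\RR_{R_k}(Q,f)\to1$ for one of them.
\end{theorem}

The toric theorem of \cite{vy} is the case of Laurent polynomials ($\rho_j=0$) in the next statement.

\begin{theorem}\label{T}
Let $f_1,\dots,f_n$ be holomorphic on $(\C^*)^n$. Write $z_l=e^{\zeta_l}$ and $x={\rm Re}\,\zeta$. Assume that $\log^+|f_j|=O(e^{(\rho_j+\epsilon)\|x\|})$ for all $j<n$ and $\epsilon>0$, where $\rho_j\geq0$. Let $\Delta_j\subset{\bf R}^n$ be compact convex sets with support functions $H_j$, and suppose that
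$$
\max_j|f_j|e^{-H_j(x)}\geq c>0\quad\hbox{for }\|x\|=R_k\to\infty.
$$
Let $Q$ be a Laurent polynomial whose support lies in $\Delta_1+\dots+\Delta_n$, at distance greater than $(\rho_1+\dots+\rho_{n-1})/2$ from the complement of this set. Then the sum of the residues of $Q\,d\zeta/f_1\cdots f_n$ in $\|x\|<R_k$ tends to zero.
\end{theorem}

We do not claim optimality in Theorem \ref{T}, nor in Theorem \ref{A} for unequal orders. We also leave open the endpoint of Theorem \ref{S} and its analogue for $n\geq3$.

Our main tool replaces resolution of singularities: it bounds a sum of residues by the square root of a Monge--Amp\`ere mass. It is established in section 2, and the vanishing theorems follow in section 3. The examples are built in section 4. Section 5 contains two applications, one of which is a sharp inequality for polynomial maps.

\section{Analytic estimates for sums of residues}

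We write $|w|=\max_j|w_j|$ for values of maps. The ball $\|z\|<r$ is $B_r$, and $B=B_1$. The Jacobian determinant of $F$ is $J_F$.

Let $D$ be a smoothly bounded, relatively compact domain in $\C^n$ or in $\C^n/(2\pi i{\bf Z})^n$. Let $F=(F_1,\dots,F_n)$ and $G$ be holomorphic near $\overline D$, with $F\neq0$ on $\partial D$. We denote by $N$ the number of zeroes of $F$ in $D$, and by $\Res_D[G;F]$ the sum of the residues of $G\,dz/F_1\cdots F_n$ at these points.

Two standard facts \cite[Chapter 5]{gh} will be used freely. In a holomorphic family of such maps $F$, the number $N$ is constant and $\Res_D[G;F]$ is holomorphic. At a zero $a$ of multiplicity $\mu$, the local residue with numerator $GJ_F$ is $\mu G(a)$.

Let $\phi_1,\dots,\phi_n$ be smooth plurisubharmonic functions near $\overline D$. Put $t_j=|F_j|^2e^{-2\phi_j}$, and assume throughout this section that
$$
\max_jt_j\geq1\quad\hbox{on }\partial D.
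$$
Fix a smooth increasing function $\chi$, equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$, and let $\chi_j=\chi(t_j)$. Representations of the following type are well known; see \cite{pa}.

\begin{lemma}
One has
\begin{equation}\label{rep}
(2\pi i)^n\Res_D[G;F]=\pm\int_DG\,dz\wedge\bigwedge_{j=1}^n\frac{\overline\partial\chi_j}{F_j}
=\pm\int_{\partial D}\frac{\chi_nG}{F_n}\,dz\wedge\bigwedge_{j<n}\frac{\overline\partial\chi_j}{F_j}.
\end{equation}
\end{lemma}

\pf The second equality is Stokes's formula. For the first, let $\chi_j^\epsilon=\chi(|F_j|^2/\epsilon)$ with $\epsilon$ small. Both $1-\chi_j$ and $1-\chi_j^\epsilon$ are supported in $\{t_j\leq1/2\}$. Replace the $\chi_j$ by the $\chi^\epsilon_j$ one at a time. Each step changes the integrand by the differential of a smooth form supported in $\{\max t_j\leq1/2\}$, a compact subset of $D$. So the integral is unchanged. Because of the factor $dz$, we may then write $d\chi_j^\epsilon$ for $\overline\partial\chi_j^\epsilon$. By Fubini's theorem, the integral is an average of the integrals of $G\,dz/F_1\cdots F_n$ over the small cycles $\{|F_j|=r_j,\ j=1,\dots,n\}$ which define the residues. \fin

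\begin{prop}\label{bd}
Suppose that $D=\{\psi<0\}$, where $\psi$ is smooth and plurisubharmonic near $\overline D$, with $d\psi\neq0$ on $\partial D$. Put $v_j=\log(|F_j|^2+e^{2\phi_j})$. Then
$$
|\Res_D[G;F]|^2\leq C_n\int_{\partial D}|G|^2e^{-2\sum\phi_j}\frac{dS}{\|\nabla\psi\|}\ \int_D\ddb\psi\wedge\bigwedge_{j<n}\ddb v_j.
$$
\end{prop}

\pf The functions $v_j$ are smooth and plurisubharmonic. Where $F_j\neq0$, one computes
$$
\ddb v_j=\frac{2\,\ddb\phi_j}{1+t_j}+\frac{i\partial t_j\wedge\overline\partial t_j}{t_j(1+t_j)^2}.
$$
Hence $i\partial\chi_j\wedge\overline\partial\chi_j\leq C\,\ddb v_j$ everywhere.

At a point of $\partial D$, choose unitary coordinates in which the complex tangent space is $\{z_n=0\}$. Let $\Theta=|\det(\partial\chi_j/\partial z_l)_{j,l<n}|$. The form $dz_n\wedge d\bar z_n$ vanishes on the tangent space of $\partial D$, and all $t_j$ are at least $1/4$ on the support of the last integrand in (\ref{rep}). Therefore
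$$
|\Res_D[G;F]|\leq C_n\int_{\partial D}|G|e^{-\sum\phi_j}\,\Theta\,dS.
$$
Let $d^c=\frac i2(\overline\partial-\partial)$. The form $d^c\psi$ vanishes on the complex tangent space. So the restriction to $\partial D$ of $d^c\psi\wedge\bigwedge_{j<n}\ddb v_j$ depends only on the restrictions of the $\ddb v_j$ to that space. By the inequality above, it is at least $c_n\|\nabla\psi\|\Theta^2dS$. Stokes's formula now gives
$$
c_n\int_{\partial D}\|\nabla\psi\|\Theta^2dS\leq\int_D\ddb\psi\wedge\bigwedge_{j<n}\ddb v_j,
$$
and we conclude by the Cauchy--Schwarz inequality. \fin

The last integral will be estimated by the Chern--Levine--Nirenberg inequality \cite{cln}: for smooth plurisubharmonic functions $v_j$ on $B_2$,
\begin{equation}\label{cln}
\int_B\ddb\|z\|^2\wedge\bigwedge_{j<n}\ddb v_j\leq C_n\prod_{j<n}\sup_{B_2}|v_j|.
\end{equation}

Our second estimate uses the argument by which Littlewood obtained $\Lambda(d)\leq\pi\sqrt d$.

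\begin{prop}\label{vol}
Suppose that $|F|\geq1$ on $\partial D$, and let $W=D\cap\{|F|<1\}$. Then
$$
|\Res_D[G;F]|^2\leq C_nN\int_W|G|^2dV.
$$
\end{prop}

\pf Take $\phi_j=0$. The first integral in (\ref{rep}) is bounded by $C_n\int_W|GJ_F|\,dV$. The map $F:W\to\D^n$ is proper of degree $N$, so $\int_W|J_F|^2dV=\pi^nN$. Apply the Cauchy--Schwarz inequality. \fin

\begin{corollary}\label{pert}
Suppose that $|F|\geq2$ on $\partial B$ and that $|\tilde F-F|\leq\eta\leq1/2$ on $\overline B$. Put $\Gamma=N^{1/2}\sup_{B\cap\{|F|<2\}}|G|$. Then
$$
|\Res_B[G;F]|\leq C_n\Gamma,\qquad|\Res_B[G;\tilde F]-\Res_B[G;F]|\leq C_n\eta\,\Gamma.
$$
\end{corollary}

\pf By Proposition \ref{vol}, the holomorphic function $s\mapsto\Res_B[G;F+s(\tilde F-F)]$ is bounded by $C_n\Gamma$ for $|s|<1/\eta$. Apply the Schwarz lemma. \fin

\section{Proof of the Vanishing Theorems}

From now on $q=\deg Q$.

\subsection{The case of the affine space}

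{\bf Proof of Theorem \ref{A}.} Dividing $f$ by a constant, we may assume that $c=1$. For $R=R_k$, put
$$
F_j(z)=R^{-\delta_j}f_j(Rz),\qquad G(z)=R^{n-\sigma}Q(Rz).
$$
Then $|F|\geq1$ on $\partial B$, $\RR_R(Q,f)=\Res_B[G;F]$, and $G=O(R^{q+n-\sigma})$ on $B_2$. Let $\epsilon>0$. Proposition \ref{vol} gives
$$
\RR_R(Q,f)=O(R^{q+n-\sigma+\tau(f)/2+\epsilon}).
$$
Next, use Proposition \ref{bd} with $\phi_j=0$ and $\psi=\|z\|^2-1$. On $B_2$ one has $0\leq v_j=O(R^{\rho_j+\epsilon/n})$. So (\ref{cln}) yields
$$
\RR_R(Q,f)=O(R^{q+n-\sigma+(\rho_1+\dots+\rho_{n-1})/2+\epsilon}).
$$
This proves the first assertion.

Now let $f$ be a polynomial map. Its zeroes are isolated, hence finite in number. Fix $j$, and choose unitary coordinates in which $f_j$ contains the monomial $z_1^{d_j}$. On each line parallel to the first axis, the set $\{|f_j|<R^{\delta_j}\}$ is covered by $d_j$ discs of radius $CR^{\delta_j/d_j}$. Thus the set $W$ of Proposition \ref{vol} has volume $O(R^{2\delta_j/d_j-2})$. The total sum of residues is therefore $O(R^{q+n-\sigma-1+\delta_j/d_j})$. It does not depend on $R$, so it is zero when this exponent is negative. \fin

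\begin{example}{\rm
Let $a\geq b\geq1$ be integers. The map $(z_1,\,z_2^b-z_1^a)$ is $(b/a,b)$-proper along every sequence. Theorem \ref{A} gives vanishing for $\deg Q<b-1$, and the residue for $Q=z_2^{b-1}$ is $1$. So the bound for polynomial maps is attained.}
\end{example}

\noindent{\bf Proof of Theorem \ref{S}, i).} With the same notation, $|F|\geq1$ on $\overline{B_2}\setminus B$. Apply the boundary formula in (\ref{rep}) to $B_r$, with $\phi_j=0$, and integrate over $1\leq r\leq2$. This gives
$$
|\RR_R(Q,f)|\leq CR^{q+2-\sigma}\int_{B_2\cap\{|F_1|<1\}}\|\nabla F_1\|\,dV.
$$
By Cauchy's estimates on $B_8$, some Taylor polynomial $T$ of $F_1$, of degree $d=O(R^{\rho+\epsilon})$, is within $1$ of $F_1$ in $C^1(\overline{B_2})$. So the integral is at most
$$
C+C\sum_{l=1}^2\int_{B_2}\frac{|\partial T/\partial z_l|}{1+|T|^2}\,dV\leq C+C\Lambda(d),
$$
by Fubini's theorem. Since $\Lambda(d)=O(d^{\alpha+\epsilon})$, the result follows. \fin

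\subsection{The toric case}

{\bf Proof of Theorem \ref{T}.} We work in the variables $\zeta\in\C^n/(2\pi i{\bf Z})^n$, with $R=R_k$ and $\psi=\|x\|^2-R^2$. Each $H_j$ is convex and Lipschitz. Smoothing it and subtracting a constant, we get a smooth convex function $\phi_j(x)\leq H_j(x)+\log c$ such that $H_j-\phi_j$ is bounded. Proposition \ref{bd} then applies to $F=f$ and $G=Q$.

By hypothesis, there is $\eta>(\rho_1+\dots+\rho_{n-1})/2$ such that $\langle\beta,x\rangle+\eta\|x\|\leq\sum H_j(x)$ for every exponent $\beta$ of $Q$. So the first integral in the proposition is $O(R^ne^{-2\eta R})$.

For $j<n$ and $\|x\|\leq R+3$, one has $|v_j|=O(e^{(\rho_j+\epsilon)R})$. The domain $D$ is covered by $O(R^n)$ unit balls, and $\ddb\psi=\frac12\ddb\|\zeta\|^2$. By (\ref{cln}), the second integral is $O(R^ne^{(\rho_1+\dots+\rho_{n-1}+n\epsilon)R})$. For small $\epsilon$, the product of the two tends to zero. \fin

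\section{Optimality of the Vanishing Theorems}

Fix $n\geq2$, $\delta$ and $Q\neq0$, and let $Q_q$ be the leading form of $Q$. After a rotation in $SU(n)$, we may assume that $Q_q(1,0,\dots,0)\neq0$. Below, $R$ is large, and $c,C$ denote positive constants independent of $R$. We put $M(h,r)=\max_{\|z\|\leq r}|h(z)|$.

All examples are obtained by successive corrections. A {\em correction} of a polynomial map $h$ is a family of entire maps $h^R$, indexed by an unbounded set of radii, such that, as $R\to\infty$,
\begin{equation}\label{cor}
\begin{gathered}
h^R\to h\ \hbox{ locally uniformly},\qquad\RR_R(Q,h^R)\to1,\\
\max_j|h_j^R|/R^{\delta_j}>1\ \hbox{ for }\|z\|=R.
\end{gathered}
\end{equation}
We say that it has {\em order $\rho$} if the $h^R$ are polynomial maps and
\begin{equation}\label{gr}
\deg h^R\leq CR^\rho\log^{13}R,\qquad\log M(h^R,r)\leq C\log^2r\quad(3\leq r\leq R/8).
\end{equation}

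\begin{lemma}\label{glue}
If every polynomial map has a correction, there is an entire map $f$, $\delta$-proper along some sequence $(R_k)$, with $\RR_{R_k}(Q,f)\to1$. Moreover:\\
a) if the corrections have order $\rho$, the $f_j$ can be taken of order at most $\rho$;\\
b) if the inequality in (\ref{cor}) holds for $R\leq\|z\|\leq2R$, then $f$ can be taken to satisfy it on the shells $R_k\leq\|z\|\leq2R_k$;\\
c) if $h^R$ has at most $R^\tau\log^{n+1}R$ zeroes in $B_R$, one can take $\tau(f)\leq\tau$.
\end{lemma}

\pf Start with $h_{(0)}=0$ and $R_0=\epsilon_0=1$. Let $h_{(k)}$ be a member of the correction of $h_{(k-1)}$, with radius $R_k>2R_{k-1}$ so large that
$$
M(h_{(k)}-h_{(k-1)},2R_{k-1})<\epsilon_{k-1},\qquad|\RR_{R_k}(Q,h_{(k)})-1|<1/k.
$$
These inequalities, the lower bound on the sphere or shell, and the number of zeroes in $B_{R_k}$ are stable under small perturbations on $\overline{B_{2R_k}}$. So we may assume that $h_{(k)}$ is polynomial. We may also choose $\epsilon_k\leq\epsilon_{k-1}/2$ so that the last three properties survive perturbations of size $2\epsilon_k$. Then $f=\lim h_{(k)}$ proves everything except a).

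For a), let $\omega(r)=(3+r)^\rho\log^{15}(3+r)$. We claim that if $\log M(h,r)<\omega(r)$ for all $r\geq0$, then the same holds for $h^R$ when $R$ is large. Choose $r_1\geq3$ with $C\log^2r<\omega(r)$ for $r\geq r_1$. On $[0,r_1]$ the claim follows from uniform convergence, and on $[r_1,R/8]$ from (\ref{gr}). For $r\geq R/8$, the inequality
$$
M(h^R,r)\leq M(h^R,R/8)\,(8r/R)^{\deg h^R}
$$
gives $\log M(h^R,r)=O(r^\rho\log^{14}r)$, which is less than $\omega(r)$. We may thus keep the bound at every step, and $\log M(f,r)\leq\omega(r)$. \fin

\subsection{Maps of finite order}

We need homogeneous maps of nearly constant size on the sphere. They are related to the polynomials of Ryll and Wojtaszczyk \cite{rw}. Their existence is a case of the quantitative transversality of Donaldson and Auroux \cite{do,au}; see \cite{sd} for $n=2$. We include a proof.

\begin{lemma}\label{flat}
For every $d\geq2$ there is a homogeneous polynomial map $g:\C^n\to\C^n$ of degree $d$ such that, on $\partial B$,
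$$
1\leq|g|\leq C_n,\qquad|J_g|\leq C_nd^{(n+1)/2}.
$$
\end{lemma}

\pf Let $V$ be homogeneous of degree $d$, and let $z\perp w$ be unit vectors. The derivative of $V$ at $z$ in the direction $z$ is $d\cdot V(z)$. Cauchy's estimate for $V(z+tw)$ on $|t|=d^{-1/2}$ gives
\begin{equation}\label{bern}
|\partial_wV(z)|\leq\sqrt{ed}\,\sup_{\partial B}|V|.
\end{equation}
So the bound for $J_g$ follows from the upper bound for $g$.

Represent points of ${\bf P}^{n-1}$ by unit vectors, and use the distance given by $\dist(z,w)^2=d\,(1-|\langle z,w\rangle|^2)$. A ball of radius $r\leq\sqrt d$ has normalized volume $(r^2/d)^{n-1}$. Hence, for $\epsilon\leq1$, an $\epsilon$-separated set has at most $(1+2r/\epsilon)^{2n-2}$ points in any ball of radius $r$. Also $|\langle z,w\rangle|^d\leq e^{-\dist(z,w)^2/2}$, and $|\langle z,w\rangle|^d\geq1/2$ when $\dist(z,w)\leq1$.

Let ${\cal A}$ be a maximal $1$-separated set, and put
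$$
g(z)=\sum_{a\in{\cal A}}\xi_a\langle z,a\rangle^d,
$$
where the $\xi_a$ are independent and uniformly distributed in $\D^n$. Then $|g|\leq C_0$ on $\partial B$. By (\ref{bern}), $|g|$ is $C_1$-Lipschitz for $\dist$. Both constants depend only on $n$.

Let ${\cal A}'$ be a maximal $\epsilon$-separated set, and $r=\epsilon^{-1/(2n)}$. For $b\in{\cal A}'$, let $g_b$ be the part of the sum $g(b)$ coming from the $a$ with $\dist(a,b)\leq r$. If $\epsilon$ is small in terms of $n$, then $|g(b)-g_b|\leq\epsilon$. Consider the event $|g_b|\leq(C_1+2)\epsilon$. Fixing all the $\xi_a$ except one with $\dist(a,b)\leq1$, we see that its probability is $O(\epsilon^{2n})$. It is independent of the family of events attached to the $b'$ with $\dist(b,b')>2r$. The remaining events number at most $(1+4r/\epsilon)^{2n-2}=O(\epsilon^{1-2n})$.

The product of these two bounds is below $1/4$ for some $\epsilon=\epsilon(n)$. By the Lov\'asz local lemma \cite{erl}, there is then a choice of the $\xi_a$ for which none of the events occurs. For this choice $|g|\geq(C_1+1)\epsilon$ on ${\cal A}'$, so $|g|\geq\epsilon$ on $\partial B$. Divide $g$ by $\epsilon$. \fin

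\noindent{\bf Proof of Theorem \ref{B}, i).} Given a polynomial map $h$, we construct a correction of order $\rho$. Put
$$
L=\lceil\log^2R\rceil,\qquad d=\lceil R^\rho\rceil L^4,\qquad\beta=1-1/L,\qquad b=(\beta,0,\dots,0).
$$
Note that $2^{-L}$ decays faster than any power of $R$.

\smallskip
{\em Step 1: a model with residue $1$.} The automorphism
$$
\Phi(z)=\frac{\big(z_1-\beta,\ \sqrt{1-\beta^2}\,z_2,\dots,\sqrt{1-\beta^2}\,z_n\big)}{1-\beta z_1}
$$
of $B$ sends $b$ to $0$. It satisfies
$$
J_\Phi=\frac{(1-\beta^2)^{(n+1)/2}}{(1-\beta z_1)^{n+1}},\qquad1-\|\Phi\|^2=\frac{(1-\beta^2)(1-\|z\|^2)}{|1-\beta z_1|^2}.
$$
Thus $|J_\Phi|\leq(2L)^{(n+1)/2}$ on $\overline B$, and $\|\Phi\|^2\leq1-1/(3L)$ on $B_{1/2}$. On $B_{1+1/(2L)}$ one has $|1-\beta z_1|\geq1/(2L)$, so $\|\Phi\|\leq6L$.

Take $g$ from Lemma \ref{flat} and let $\gamma=g\circ\Phi$. Its only zero in $\overline B$ is $b$, with multiplicity $d^n$. The function
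$$
U=\frac{J_\gamma}{2C_n(2dL)^{(n+1)/2}}
$$
vanishes at $b$, and $|U|\leq1/2$ on $\overline B$. Put
$$
E=(2-z_1)^L,\qquad G=R^{n-\sigma}Q(Rz)E^{-n}.
$$
On $\overline B$ one has $|E|\geq1$ and $|G|\leq R^C$. Since $E(b)\leq e$, the hypothesis on $q$ gives
$$
|G(b)|\geq cR^{q+n-\sigma}\geq cR^{-(n-1)\rho/2}.
$$
For $t\in\{0,1\}$, let $F^t=4(\gamma_1,\dots,\gamma_{n-1},(1-tU)\gamma_n)$. Then $|F^t|\geq2$ on $\partial B$, and
$$
\Res_B[G;F^1]-\Res_B[G;F^0]=4^{-n}\Res_B\Big[\frac{GU}{1-U};\gamma\Big]=\frac{4^{-n}d^nG(b)}{2C_n(2dL)^{(n+1)/2}}.
$$
The modulus of this number is at least $cL^{2(n-1)-(n+1)/2}$, which tends to infinity because $n\geq2$. So for one value of $t$ the number $\lambda=\Res_B[G;F^t]$ has $|\lambda|\geq1$. By Corollary \ref{pert}, $|\lambda|\leq R^C$. Multiply the last component of $F^t$ by $\lambda$, and call the result $F$. Then
$$
|F|\geq2\ \hbox{ on }\partial B,\qquad\Res_B[G;F]=1.
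$$

{\em Step 2: truncation.} On $B_{1/2}$ one has $|F|\leq R^Ce^{-d/(6L)}\leq4^{-L}$. On $B_{1+1/(2L)}$ one has $|F|\leq e^{Cd\log L}$. Let $T$ be the Taylor polynomial of $F$ of degree $dL^2$ at the origin. By Cauchy's estimates, on $\overline B$,
$$
|T-F|\leq e^{Cd\log L}\sum_{m>dL^2}\Big(1+\frac1{2L}\Big)^{-m}\leq2Le^{Cd\log L-dL/4}\leq4^{-L}.
$$

{\em Step 3: the correction.} Define
$$
h^R_j(z)=\Big(1-\frac{z_1}{2R}\Big)^L\big(h_j(z)+2^LR^{\delta_j}T_j(z/R)\big).
$$
Then $h_j^R(Rz)=R^{\delta_j}E(z)\tilde F_j(z)$, where $\tilde F_j=T_j+2^{-L}R^{-\delta_j}h_j(Rz)$. On $\overline B$ one has $|\tilde F-F|\leq2^{-L}R^C$. Since $|E|\geq1$, the inequality in (\ref{cor}) holds. By Corollary \ref{pert},
$$
\RR_R(Q,h^R)=\Res_B[G;\tilde F]=1+O(2^{-L}R^C).
$$
On $B_{R/2}$, the term $2^LR^{\delta_j}T_j(z/R)$ is at most $2^{1-L}R^{\delta_j}$ in modulus. Hence $h^R\to h$ locally uniformly, and
$$
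M(h^R,r)\leq e^{Lr/(2R)}(M(h,r)+1)\qquad(r\leq R/8).
$$
Now $Lr/R\leq C\log^2r$ for $3\leq r\leq R$, and $\deg h^R\leq dL^2+L$. So (\ref{gr}) holds, and Lemma \ref{glue} completes the proof. \fin

\subsection{Maps with few zeroes}

Let $\Omega=\{w\in\C^n:|w|>1\}$. For $n\geq2$, Kusakabe \cite{ku} proved that the complement of a compact polynomially convex set, such as $\Omega$, is an Oka manifold. By \cite[Theorem 1.3]{fo}, this has the following consequence.

\smallskip
\noindent(O) {\em Let $K\subset\C^n$ be compact and polynomially convex. Let $F^0:\C^n\to\C^n$ be continuous, holomorphic near $K$, and map $\overline{\C^n\setminus K}$ into $\Omega$. Then $F^0$ is a uniform limit on $K$ of entire maps sending $\overline{\C^n\setminus K}$ into $\Omega$.}

\smallskip
\noindent{\bf Proof of Theorem \ref{B}, ii).} Let $h$ be a polynomial map, and take an integer $m>\max(1,\deg h,\delta_1,\dots,\delta_n)$. By a diagonal argument, it is enough to correct the maps $(h_j+\epsilon z_j^m)_j$ with $\epsilon\neq0$. So we may assume that $|h|\geq c\|z\|^m$ for large $z$ and that $h$ has $m^n$ zeroes. Let $s$ be the total sum of the residues of $Q\,dz/h_1\cdots h_n$, and let $G=R^{n-\sigma}Q(Rz)$.

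Choose $b\in B$ with non-zero coordinates and $Q_q(b)\neq0$. Choose $0<a<\min|b_j|/2$ so small that $K_0=\{|z|\leq a\}$ and $b+K_0$ lie in $B$, and that $Q_q$ has no zero on $b+K_0$. Let $\nu=\lceil R^{\tau/n}\log R\rceil$. In each disc $|z_j-b_j|<a$, place $\nu$ disjoint closed discs of radius $r=c\nu^{-1/2}$. Their products are $\nu^n$ disjoint polydiscs $K_l$, $l\geq1$, with centres $b^l$. If $s=1$, we discard them.

Let $K=\bigcup_{l\geq0}K_l$. It is a union of components of a product of polynomially convex plane sets, so it is polynomially convex. Near $K_0$ put $F_j^0=R^{-\delta_j}h_j(Rz)$. Near $K_l$, $l\geq1$, put
$$
F^0=\frac2r\,{\rm diag}(1,\dots,1,\lambda_l)\,(z-b^l),\qquad\lambda_l=\frac{\nu^n(r/2)^nG(b^l)}{1-s}.
$$
The hypothesis on $q$ gives $|\lambda_l|\geq c\nu^{n/2}R^{-\tau/2}\geq1$. Hence $|F^0|\geq2$ on $\partial K$. The residues of $G\,dz/F^0_1\cdots F^0_n$ add up to $s$ on $K_0$, and the residue at each $b^l$ is $(1-s)/\nu^n$. Their total is $1$.

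The map $F^0$ extends continuously to $\C^n$ with values in $\Omega$ outside $K$. Indeed, $\Omega$ is homotopy equivalent to $S^{2n-1}$, so the only obstruction lies in $H^{2n}(\C^n,K;{\bf Z})$, which is zero. Let $F$ be an entire map given by (O), close enough to $F^0$ on $K$. Then $h^R_j(z)=R^{\delta_j}F_j(z/R)$ is a correction of $h$. It has at most $m^n+\nu^n\leq R^\tau\log^{n+1}R$ zeroes. Apply Lemma \ref{glue}. \fin

\subsection{The case of shells}

We first put the nearly extremal polynomials for $\Lambda(d)$ in a convenient form. The link between $\alpha$ and lengths of level curves is in the spirit of \cite{bs}.

\begin{lemma}\label{litt}
Let $0<a<\alpha$. For arbitrarily large $d$ there are a polynomial $p$ of degree at most $d$ and a set $Z\subset\{1/(8d)\leq|x|<1\}$ of zeroes of $p$ such that:\\
a) $|p(x)|\geq|x|$ for $|x|\geq1$, and $|p(x)|\leq8d|x|$ for $|x|\leq1/(8d)$;\\
b) for $\theta\in Z$, the component of $\{|p|<1\}$ containing $\theta$ omits $0$ and is mapped biholomorphically onto $\D$;\\
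c) $\sum_{\theta\in Z}1/|p'(\theta)|\geq d^a$.
\end{lemma}

\pf Put $I(p)=\int_{\D\cap\{|p|<1\}}|p'|\,dA$. Splitting according to the size of $|p|$ gives
$$
\tfrac12I(p)\leq\int_\D\frac{|p'|}{1+|p|^2}\,dA\leq4\sum_{k\geq0}2^{-k}I(2^{-k}p).
$$
So $\alpha$ is also the growth exponent of $\sup_{\deg p\leq d}I(p)$. Fix $\epsilon>0$ with $\alpha-10\epsilon>a$. Take $d_0$ large and $p_0$ of degree at most $d_0$ with $I(p_0)\geq d_0^{\alpha-\epsilon}$.

{\em Localization.} Since $\int_{|p_0|<1}|p_0'|^2dA\leq\pi d_0$, the set $\D\cap\{|p_0|<1\}$ has area at least $1/d_0$. So it contains a point at distance at least $1/(2d_0)$ from all zeroes of $p_0$. Factoring $p_0$, we get $|p_0(4x)|\leq(11d_0|x|)^{d_0}$ for $|x|\geq1$. Let
$$
d=\lceil d_0^{1+\epsilon}\rceil,\qquad p_1(x)=\tfrac12\big(p_0(4x)+(2x)^d\big).
$$
Then $|p_1|>3$ for $|x|\geq1$, and $I(p_1)\geq I(p_0)/8-1\geq d^{\alpha-2\epsilon}$.

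{\em Univalent branches.} By the coarea formula, there is a regular value $t\in(2,3)$ of $|p_1|$ such that the boundary of $O=\{|p_1|<t\}$ has length $\ell\leq d^{\alpha+\epsilon}\leq d$. Let $s(x)$ be the distance from $x\in O$ to $\partial O$. The set $\{s<u\}$ has area at most $C\ell u$. To see this, note that each component of $O$ is a Jordan domain. If its perimeter $\ell'$ is at most $u$, its area is at most $\ell'u$. Otherwise its boundary is covered by $2\ell'/u$ discs of radius $u$.

Let $\eta=d^{-4\epsilon}$. Using the Cauchy--Schwarz inequality where $s<d^{-2}$, and a dyadic decomposition elsewhere, we obtain
$$
\int_{\{s|p_1'|<\eta\}}|p_1'|\,dA\leq(C\ell d^{-2}\cdot9\pi d)^{1/2}+\eta\int_{\{s\geq d^{-2}\}}\frac{dA}s\leq C+C\eta\ell\log d.
$$
This is $o(d^{\alpha-2\epsilon})$. So half of $I(p_1)$ comes from the points where $s|p_1'|\geq\eta$. Change variables by $w=p_1(x)$. We find $w\in\D$ and a set $Z_1\subset p_1^{-1}(w)$ of such points with $\sum_{Z_1}1/|p_1'|\geq d^{\alpha-2\epsilon}/(2\pi)$.

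For $\theta\in Z_1$, the function $\xi\mapsto p_1(\theta+s(\theta)\xi)-w$ is bounded by $4$ on $\D$, and its derivative at $0$ has modulus at least $\eta$. By Landau's theorem, it has an inverse branch through $0$ on a disc of radius $c\eta^2$. Thus $p_2=(p_1-w)/(c\eta^2)$ has an inverse branch $\D\to\D$ through each $\theta\in Z_1$, and
$$
\sum_{Z_1}1/|p_2'|\geq cd^{\alpha-10\epsilon}.
$$

{\em Centering.} Each term of this sum is at most $1$, by the Schwarz lemma. The largest one, at $\theta_0$ say, is at least $1/d$. Put $p(x)=p_2(\theta_0+2x)$, and let $Z$ correspond to $Z_1\setminus\{\theta_0\}$. Then b) and c) hold, and $\{|p|\leq1\}\subset\D$. The maximum principle for $x/p(x)$ gives the first part of a). By Koebe's theorem, the component of $\{|p|<1\}$ containing $0$ contains the disc of radius $1/(8d)$. This gives the lower bound for the points of $Z$ and, by the Schwarz lemma, the second part of a). \fin

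\noindent{\bf Proof of Theorem \ref{S}, ii).} Choose $0<a<\alpha$ with $q+2-\sigma+a\rho>0$. Take $d,p,Z$ from Lemma \ref{litt}, and put $R=d^{1/\rho}$. Let $h$ be a polynomial map, and write $z=(x,y)$. Let $L=\lceil A\log R\rceil$. The constant $A$ and an integer $m\geq2$ will be fixed below, independently of $R$. Put
$$
P(x)=p((4x)^L),\qquad E(x)=\Big(\frac{12-4x}{11}\Big)^L,\qquad G=R^{2-\sigma}Q(Rz)E^{-2}.
$$
One has $|E|\geq1$ for $|x|\leq1/4$. For $1/4\leq|x|\leq2$ one has $|P|\geq|4x|^L\geq1$, and hence $|EP|\geq1$.

\smallskip
{\em Step 1: aligning the residues.} For $\theta\in Z$, let $x_\theta=\frac14e^{(\log\theta)/L}$, with the principal logarithm. Then $|x_\theta|\geq c$ and $|4x_\theta-1|\leq|\log\theta|/L$. It follows that $|E(x_\theta)|\leq C|\theta|^{-1/11}$. Also $|P'(x_\theta)|=4L|\theta|^{1-1/L}|p'(\theta)|$. Therefore $|E^2P'|(x_\theta)\leq CL|p'(\theta)|$, and
$$
\Sigma:=\sum_{\theta\in Z}\Big|\frac{G(x_\theta,0)}{P'(x_\theta)}\Big|\geq cL^{-1}R^{q+2-\sigma+a\rho}.
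$$
By b), $P$ maps the component of $\{|P|<1\}$ containing $x_\theta$ biholomorphically onto $\D$. Consider the polynomial
$$
\ell_\theta(x)=\frac{P(x)}{P'(x_\theta)(x-x_\theta)}.
$$
Koebe's theorems give $|\ell_\theta|\leq(1+|P|)^2$ on that component and $|\ell_\theta|\leq4|P|$ outside it. Let $U=\sum_\theta c_\theta\ell_\theta^L$, where $|c_\theta|=1$ and $c_\theta G(x_\theta,0)/P'(x_\theta)>0$. On $\{|P|\leq1/L\}$ we have $|U|\leq e^2+d(4/L)^L\leq8$. The residues of $G(x,0)U\,dx/P$ at the zeroes of $P$ add up to $\Sigma$.

\smallskip
{\em Step 2: a model with residue $1$.} For $t\in\{0,1\}$ put
$$
F^t=\Big(2LP(x),\ 2^{m+2}y^m\big(1-t\,2^{-m-3}U(x)y^{m-1}\big)\Big).
$$
The last factor is within $1/2$ of $1$ when $|P|\leq1/L$ and $|y|\leq2$. We claim that
\begin{equation}\label{sh}
|F^t|\geq2\quad\hbox{and}\quad|E|\,|F^t|\geq2\qquad\hbox{for }1\leq\|z\|\leq2.
\end{equation}
If $|x|\geq1/4$, the first component gives both bounds. If $|x|<1/4$, then $|E|\geq1$ and $|y|\geq1/2$. In that case the first component is at least $2$ in modulus if $|P|\geq1/L$, and the second one is otherwise.

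The zeroes of $F^t$ in $B$ are those of $(P,y^m)$, so $N\leq dLm$. Since $y^m$ divides $y^{2(m-1)}$, expanding the inverse of the last factor gives
$$
\Res_B[G;F^1]-\Res_B[G;F^0]=2^{-2m-6}L^{-1}\Sigma\longrightarrow\infty.
$$
Choose $t$ such that $\lambda=\Res_B[G;F^t]$ has $|\lambda|\geq1$. Let $F$ be $F^t$ with its second component multiplied by $\lambda$. Then $F$ satisfies (\ref{sh}), and $\Res_B[G;F]=1$.

Where the first component has modulus less than $2$, one has $|x|<1/4$ and so $|E|\geq1$. Thus, for large $R$, the number $\Gamma$ of Corollary \ref{pert} (for $F^t$ or $F$) and $|\lambda|$ are at most $R^{C_0}$, with $C_0>0$ independent of $A$ and $m$.

\smallskip
{\em Step 3: the correction.} Define
$$
h_j^R(z)=\Big(1-\frac x{3R}\Big)^L\big(h_j(z)+(12/11)^LR^{\delta_j}F_j(z/R)\big).
$$
Then $h_j^R(Rz)=R^{\delta_j}E\tilde F_j$, where $\tilde F_j-F_j=(11/12)^LR^{-\delta_j}h_j(Rz)$. Fix $A$ so large that this difference is at most $R^{-C_0-1}$ on $\overline{B_2}$, and that $dL(6/11)^L(1+R^{\delta_1})\to0$. By (\ref{sh}), the inequality in (\ref{cor}) holds on the whole shell. By Corollary \ref{pert}, $\RR_R(Q,h^R)=\Res_B[G;\tilde F]\to1$.

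Finally, fix $m$ so large that $(12/11)^LR^{\delta_2+C_0}\leq R^{m-1}$. For $\|z\|\leq R/8$, property a) gives $|P(x/R)|\leq8d\,2^{-L}\leq1/L$. So on this ball the term added to $h_1$ is at most $16dL(6/11)^LR^{\delta_1}$ in modulus, and the term added to $h_2$ is at most $2^{m+3}\|z\|^m/R$. Hence $h^R\to h$ locally uniformly, and
$$
M(h^R,r)\leq e^{Lr/(3R)}(M(h,r)+1+r^m)\qquad(r\leq R/8).
$$
As $\deg h^R\leq dL^2+L+2m$, condition (\ref{gr}) holds. Lemma \ref{glue} concludes the proof. \fin

\section{Some applications}

The Cayley--Bacharach theorem of \cite[section 4]{vy} extends to infinite sets of points.

\begin{theorem}
Let $f$ be an entire map which is $\delta$-proper along some sequence and has only simple zeroes. Let $Q$ be a polynomial whose degree lies in the range of Theorem \ref{A}. If $Q$ vanishes at all zeroes of $f$ except possibly one, then it vanishes at all of them.
\end{theorem}

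\pf Let $a$ be the remaining zero. For large $k$ one has $\RR_{R_k}(Q,f)=Q(a)/J_f(a)$, and this tends to zero. \fin

For polynomial maps, we obtain a form of Jacobi's formula on a fixed ball, with the best possible dependence on the degree.

\begin{prop}
Let $n\geq2$, and let $P$ be a polynomial map with $|P|\geq1$ on $\partial B$. Then, for every $G$ holomorphic near $\overline B$,
$$
|\Res_B[G;P]|\leq C_n\,(\deg P_1\cdots\deg P_{n-1})^{1/2}\,\|G\|_{L^2(\partial B)}.
$$
Conversely, for every $d\geq2$ there is such a map with $\deg P_j=d$ for $j<n$, $\deg P_n\leq(n+1)d$, and $|\Res_B[1;P]|\geq c_nd^{(n-1)/2}$.
\end{prop}

\pf Apply Proposition \ref{bd} with $\phi_j=0$ and $\psi=\|z\|^2-1$. The form $\ddb v_j$ is the pull-back by $P_j$ of a Fubini--Study form. So the last integral is, up to a constant, the average over $w$ of the area in $B$ of the fibre $\{P_j=w_j,\ j<n\}$. Almost every fibre is empty or is a curve of degree at most $\deg P_1\cdots\deg P_{n-1}$. The area in $B$ of an algebraic curve is at most $\pi$ times its degree. This proves the inequality.

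For the converse, take $g$ from Lemma \ref{flat}, and put
$$
U=\frac{J_g}{2C_nd^{(n+1)/2}},\qquad P=\big(g_1,\dots,g_{n-1},2(1-U)g_n\big).
$$
Then $|P|\geq1$ on $\partial B$. Jacobi's formula gives $\Res_B[1;g]=0$, and $U(0)=0$. Therefore
$$
\Res_B[1;P]=\tfrac12\Res_B\Big[\frac U{1-U};g\Big]=\frac{d^{(n-1)/2}}{4C_n}.\quad\diamondsuit
$$

\begin{thebibliography}{99}
\bibitem{au} D. Auroux, Asymptotically holomorphic families of symplectic submanifolds, Geom. Funct. Anal. 7 (1997), 971--995.
\bibitem{bs} D. Beliaev, S. Smirnov, On Littlewood's constants, Bull. London Math. Soc. 37 (2005), 719--726.
\bibitem{bt} C. A. Berenstein, B. A. Taylor, Interpolation problems in $\C^n$ with applications to harmonic analysis, J. Analyse Math. 38 (1980), 188--254.
\bibitem{bvy} C. A. Berenstein, A. Vidras, A. Yger, Analytic residues along algebraic cycles, J. Complexity 21 (2005), 5--42.
\bibitem{cln} S. S. Chern, H. Levine, L. Nirenberg, Intrinsic norms on a complex manifold, in Global Analysis, Univ. Tokyo Press, 1969, 119--139.
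\bibitem{dd} C. D'Andrea, A. Dickenstein, Toric Euler-Jacobi vanishing theorem and zeros at infinity, arXiv:2601.13977.
\bibitem{do} S. K. Donaldson, Symplectic submanifolds and almost-complex geometry, J. Differential Geom. 44 (1996), 666--705.
\bibitem{el} L. Ein, R. Lazarsfeld, Cayley-Bacharach theorems with excess vanishing, arXiv:1909.08493.
\bibitem{erl} P. Erd\H os, L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in Infinite and Finite Sets, North-Holland, 1975, 609--627.
\bibitem{er} A. Eremenko, Lower estimate in Littlewood's conjecture on the mean spherical derivative of a polynomial and iteration theory, Proc. Amer. Math. Soc. 112 (1991), 713--715.
\bibitem{fo} F. Forstneri\v c, Recent developments on Oka manifolds, Indag. Math. 34 (2023), 367--417; arXiv:2006.07888.
\bibitem{gh} P. Griffiths, J. Harris, Principles of algebraic geometry, Wiley, 1978.
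\bibitem{j} C. G. J. Jacobi, Gesammelte Werke, Band III, 329--354.
\bibitem{kh} A. Khovanskii, Newton polyhedra and the Euler-Jacobi formula, Russian Math. Surveys 33 (1978), 237--238.
\bibitem{ku} Y. Kusakabe, Oka properties of complements of holomorphically convex sets, Ann. of Math. 199 (2024), 899--917.
\bibitem{lw} J. L. Lewis, J.-M. Wu, On conjectures of Arakelyan and Littlewood, J. Analyse Math. 50 (1988), 259--283.
\bibitem{li} J. E. Littlewood, On some conjectural inequalities, with applications to the theory of integral functions, J. London Math. Soc. 27 (1952), 387--393.
\bibitem{pa} M. Passare, A calculus for meromorphic currents, J. Reine Angew. Math. 392 (1988), 37--56.
\bibitem{pl} A. P\l oski, The Noether exponent and Jacobi formula, arXiv:alg-geom/9305006.
\bibitem{rw} J. Ryll, P. Wojtaszczyk, On homogeneous polynomials on a complex ball, Trans. Amer. Math. Soc. 276 (1983), 107--116.
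\bibitem{sd} R. Sena-Dias, Estimated transversality and rational maps, arXiv:math/0511716.
\bibitem{vy} A. Vidras, A. Yger, On some generalizations of Jacobi's residue formula, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 131--157; arXiv:math/9905044.
\end{thebibliography}
\end{document}
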